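\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\CC{\mathcal C} \def\CF{\mathcal F} \def\CG{\mathcal G} \def\CH{\mathcal H}
\def\CM{\mathcal M} \def\CN{\mathcal N} \def\CR{\mathcal R} \def\CT{\mathcal T}
\def\CU{\mathcal U} \def\CV{\mathcal V} \def\CW{\mathcal W} \def\CX{\mathcal X}
\def\CY{\mathcal Y} \def\CZ{\mathcal Z}
\def\bT{\boldsymbol T}
\def\Her{\mathsf{Her}}
\def\ran{\operatorname{ran}}

\begin{document}

\title[nc Cowen-Douglas bundles]{An elementary construction of noncommutative Cowen-Douglas bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

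\begin{abstract}
Deb and Vinnikov showed that the matricial joint eigenspaces of a tuple in the noncommutative Cowen-Douglas class form a noncommutative hermitian holomorphic vector bundle, and that this bundle determines the tuple up to unitary equivalence.

This article gives a short proof. Schur's lemma provides finitely many linear functionals that serve as coordinates on the eigenspaces near any given point. The frame dual to these coordinates is unique, hence a noncommutative function, and a Neumann series shows that it is uniformly analytic. No Taylor-Taylor series is needed, and the hypotheses on the domain are weakened.

We also give a separate short proof of the theorem on linear equations with noncommutative coefficients that underlies the original argument, after adding two hypotheses without which it fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

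One way to classify operators on a Hilbert space $\CH$ is through the geometry of their eigenspaces. The eigenvectors $(1,\lambda,\lambda^2,\ldots)$ of the backward shift, for instance, span a holomorphic line bundle over the unit disc. Cowen and Douglas \cite{CD1,CD2} attached such a hermitian holomorphic vector bundle to each member of a large class of operators and commuting tuples, and proved that it is a complete unitary invariant. Curto and Salinas \cite{CS} developed the corresponding reproducing kernel models.

For operators $\bT=(T_1,\ldots,T_d)$ that do not commute, the appropriate eigenvalues are tuples $W$ of $n\times n$ matrices of all sizes, and the eigenvectors are the solutions $F\in\CH^{n\times n}$ of $T_jF=FW_j$, $1\le j\le d$. Their dependence on $W$ belongs to the free noncommutative (nc) function theory initiated by Taylor \cite{Taylor}; see \cite{KVV}. In this setting Deb and Vinnikov \cite{DV} introduced the nc Cowen-Douglas class $\mathrm B_r(\Omega)_{nc}$. Their main result has two parts \cite[Theorems 5.24 and 5.26]{DV}. Over a bi-full nc domain $\Omega$, the eigenspaces of $\bT\in\mathrm B_r(\Omega)_{nc}$ form a nc hermitian holomorphic vector bundle $E_{\bT}$; and two tuples are unitarily equivalent exactly when their bundles are isomorphic.

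The difficulty lies in finding local frames that respect all intertwinings and are bounded uniformly in the matrix size. In \cite{DV}, which contains the only earlier proof known to us, the frames come from a general theorem on nc linear equations \cite[Theorem 3.4]{DV}. The Taylor-Taylor coefficients of a solution are built one at a time about a semi-simple point, subject to the canonical intertwining conditions and to estimates on their completely bounded norms. The other points are then reached through similarity envelopes.

In Section \ref{sec:CD}, which is the core of the present article, we single out the frame by a normalization. If a bounded operator $L:\CH\to\C^r$, applied entrywise, is injective on the eigenspace at $W$, then it is a coordinate system there, and it has exactly one dual frame. Uniqueness forces this frame to respect intertwinings, and one left inverse gives a bound for all sizes (Proposition \ref{prop:frame}). That every point admits such an $L$ follows from Schur's lemma (Lemma \ref{lem:L}). The two parts of the main result, Theorems \ref{thm:bundle} and \ref{thm:equiv}, then take a few lines each. We only need $\Omega$ to contain the composition factors of its points, up to similarity. This also covers the nc ball and the nc poly-disc, which are not bi-full.

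Section \ref{sec:eq} is independent of Section \ref{sec:CD}. It treats the general linear equation, which is of interest in its own right. We show that \cite[Theorem 3.4]{DV} needs two further hypotheses, both used implicitly in its original proof. We prove the corrected statement by solving the equation on a slice transversal to the similarity orbit.

Several ingredients are borrowed. The maps $L$ are the usual affine charts of a Grassmannian, and perturbing a one-sided or relative inverse is a classical way to obtain holomorphic frames (cf. \cite{CD1,CS,Ivanov}). Deducing the nc property from uniqueness is familiar from the nc implicit function theorem \cite{AKV}; see also \cite{AM}. The unitary in Theorem \ref{thm:equiv} is the one constructed in \cite{DV}, here defined without local frames. In Section \ref{sec:eq}, the power series recursion is a classical one-variable device (cf. \cite{Shubin}) whose multilinear form appears in \cite{DV}, and the slice is modelled on Arnold's versal deformation \cite{Arnold}. What is new is the choice of $L$ from the composition factors, and the use of this normalization and of the slice in place of the canonical intertwining conditions. No result of \cite{DV} is used in the proofs.

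\section{Preliminaries}

We collect the terminology we need, following \cite{KVV,DV}. Operator spaces are complete, and linear maps act on matrices entrywise.

\subsection{Noncommutative domains and functions}

For an operator space $\CV$, put $\CV_{nc}=\coprod_n\CV^{n\times n}$. A \emph{nc set} is a subset $\Omega\subset\CV_{nc}$ closed under direct sums, and $\Omega_n=\Omega\cap\CV^{n\times n}$. The \emph{nc balls}
$$B_{nc}(Y,\epsilon)=\coprod_m\{X\in\CV^{ms\times ms}:\|X-Y^{\oplus m}\|<\epsilon\},\qquad Y\in\CV^{s\times s},$$
form a basis of the \emph{uniformly-open topology}. A \emph{nc domain} is a uniformly open nc set with every $\Omega_n$ connected.

A map $f:\Omega\to\CW_{nc}$ preserving matrix sizes is a \emph{nc function} if $Sf(X)=f(X')S$ whenever $S$ is a scalar matrix with $SX=X'S$. It is \emph{uniformly analytic} if it is bounded on some nc ball about each point and G\^ateaux differentiable on each $\Omega_n$. The second requirement is redundant, a fact we use only in Section \ref{sec:eq}.

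\begin{thm}[{\cite[Corollary 7.28]{KVV}}]\label{thm:KVV}
A nc function on a uniformly open nc set which is bounded on some nc ball about each point is uniformly analytic.
\end{thm}

Bounded maps of finite rank between operator spaces are completely bounded. In particular, the topology on $\C^d_{nc}$ does not depend on the operator space structure, and we use the norm $\|W\|=\|[W_1\ \cdots\ W_d]\|$. For a matrix $F$ over a Hilbert space $\CH$, write $\|F\|_2^2=\sum\|f_{ij}\|^2$. We give $\CH$ its \emph{row} operator space structure:
$$\|F\|=\sup\{\|\mu F\|_2:\mu\in\C^{1\times n},\ \|\mu\|\le1\},\qquad F\in\CH^{n\times n}.$$

\subsection{Composition factors}

A tuple $W$ of $n\times n$ matrices makes $\C^n$ a module $M_W$ over the free algebra $\C\langle z_1,\ldots,z_d\rangle$. We say that $\Omega\subset\C^d_{nc}$ is \emph{closed under composition factors} if, for every $W\in\Omega$, each composition factor of $M_W$ is isomorphic to $M_X$ for some $X\in\Omega$.

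The set $\Omega$ is \emph{bi-full} if $X\in\Omega$ whenever $M_X$ is isomorphic to a submodule or a quotient of some $M_W$ with $W\in\Omega$. Bi-full sets are clearly closed under composition factors. So are the nc ball and the nc poly-disc, since they are closed under compressions.

\section{Noncommutative Cowen-Douglas class and vector bundles}\label{sec:CD}

Throughout this section, $\Omega\subset\C^d_{nc}$ is a uniformly open nc set and $\bT=(T_1,\ldots,T_d)$ is a tuple of bounded operators on $\CH$. We recall the two definitions involved and then prove the main result.

\subsection{Noncommutative Cowen-Douglas class}

For $W\in\Omega_n$ and $F\in\CH^{n\times n}$, set
$$D_{\bT-W}F=(T_jF-FW_j)_{j=1}^d,\qquad E_W=\ker D_{\bT-W}.$$

\begin{defn}[{\cite[Definition 5.1]{DV}}]\label{def:CD}
The tuple $\bT$ belongs to $\mathrm B_r(\Omega)_{nc}$ if
\begin{itemize}
\item[(i)] $\dim E_W=rn^2$ for all $n$ and $W\in\Omega_n$;
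\item[(ii)] the entries of the matrices in $\bigcup_{W\in\Omega}E_W$ span a dense subspace of $\CH$;
\item[(iii)] $D_{\bT-W}$ has closed range for all $W\in\Omega$.
\end{itemize}
\end{defn}

The operator $D_{\bT-W}$ acts on each row separately. It is the direct sum of $n$ copies of
$$\partial_W:\CH^{1\times n}\to(\CH^{1\times n})^d,\qquad \partial_Wf=(T_jf-fW_j)_{j=1}^d .$$
Thus $E_W$ consists of the matrices whose rows lie in $\CN_W:=\ker\partial_W$. Conditions (i) and (iii) say that $\dim\CN_W=rn$ and that $\partial_W$ has closed range. If we regard a row $f$ as the map $v\mapsto fv$ from $\C^n$ to $\CH$, and $\CH$ as a module through $\bT$, then
$$\CN_W=\operatorname{Hom}(M_W,\CH).$$

\subsection{Noncommutative vector bundles}

The trivial bundle with fibre $\CV$ is $\mathfrak T_\Omega(\CV)=\coprod_n\Omega_n\times\CV^{n\times n}\subset(\C^d\times\CV)_{nc}$.

\begin{defn}[{\cite[Definition 5.10]{DV}}]
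A nc subset $E\subset\mathfrak T_\Omega(\CV)$ is a \emph{nc holomorphic vector bundle of rank $r$} if $\Omega$ is covered by uniformly open sets $\CU$ admitting uniformly analytic nc bijections $\mathfrak T_\CU(\C^r)\to E|_\CU$ that preserve base points and are isomorphisms of left $\C^{n\times n}$ modules on the fibres over $\CU_n$.
\end{defn}

A bundle in $\mathfrak T_\Omega(\CH)$ inherits the canonical \emph{hermitian structure} \cite[Remark 5.19]{DV}, which records the inner products of all entries. For $F\in\CH^{n\times n}$ and $G\in\CH^{m\times m}$ it is the linear map
$$\Her(F,G)(P)=\Big(\sum_{j,l}p_{jl}\langle f_{ij},g_{kl}\rangle\Big)_{i,k},\qquad P\in\C^{n\times m}.$$
Viewing $F$ as an operator from $\overline\CH^{\,n}$ to $\C^n$, and $G$ likewise, this equals $F(P\otimes I)G^*$. Hence for nc sections $\sigma_1,\ldots,\sigma_q$, the matrix $(\Her(\sigma_a(Z),\sigma_b(W)))_{a,b}$ is a completely positive nc kernel.

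An \emph{isomorphism} of nc hermitian holomorphic vector bundles over $\Omega$ is a nc bijection $\Phi$ which is a left module isomorphism on each fibre, is uniformly locally bounded together with its inverse, and satisfies $\Her(\Phi F,\Phi G)=\Her(F,G)$ for all $F,G$ in the bundle. As in \cite[Theorem 5.26]{DV}, it is understood to preserve base points.

\subsection{Noncommutative Cowen-Douglas bundles}

Let $\bT\in\mathrm B_r(\Omega)_{nc}$. For a bounded operator $L=(\ell_1,\ldots,\ell_r):\CH\to\C^r$, define
$$\Omega^L=\{W\in\Omega: L\text{ is injective on }\CN_W\}.$$
These sets will be the trivializing cover. We first check that they do cover $\Omega$.

\begin{lem}\label{lem:L}
If $\Omega$ is closed under composition factors, then each $Y\in\Omega$ lies in some $\Omega^L$.
\end{lem}

\begin{proof}
Let $X^1,\ldots,X^p\in\Omega$, of sizes $n_1,\ldots,n_p$, represent the distinct isomorphism classes of composition factors of $M_Y$. Choose a basis $f^{a,1},\ldots,f^{a,rn_a}$ of each $\CN_{X^a}$. We claim that the module map
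$$\bigoplus_{a=1}^pM_{X^a}^{\oplus rn_a}\to\CH,\qquad (v_{a,k})\mapsto\sum_{a,k}f^{a,k}v_{a,k},$$
is injective. Otherwise its kernel contains a simple submodule. By Schur's lemma, such a submodule lies in a single summand $M_{X^a}^{\oplus rn_a}$ and has the form $\{(c_kv)_k:v\in\C^{n_a}\}$ with scalars $c_k$ not all zero. Then $\sum_kc_kf^{a,k}=0$, a contradiction.

The claim says that the entries of all the rows $f^{a,k}$ are linearly independent, so a bounded $L:\CH\to\C^r$ may be prescribed on them at will. Choose $L$ so that, for each $a$, the $rn_a$ elements $Lf^{a,k}$ form a basis of $(\C^r)^{1\times n_a}$. Then $L$ is injective on every $\CN_{X^a}$.

Suppose now that $0\ne f\in\CN_Y$ and $Lf=0$. The range of $f$ is a nonzero quotient of $M_Y$, so it contains a submodule isomorphic to some $M_{X^a}$. This isomorphism is a nonzero $g\in\CN_{X^a}$ with range in $\ker L$, which is impossible.
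\end{proof}

For $W\in\Omega^L$ of size $n$, the map $L:\CN_W\to(\C^{1\times n})^r$ is bijective, because both sides have dimension $rn$. Applying this to each row, we see that
\begin{equation}\label{eq:chart}
L:E_W\to(\C^{n\times n})^r,\qquad F\mapsto(\ell_1F,\ldots,\ell_rF),
\end{equation}
is an isomorphism of left $\C^{n\times n}$ modules. Let $\gamma_1(W),\ldots,\gamma_r(W)$ be the module basis of $E_W$ determined by
$$\ell_b\gamma_a(W)=\delta_{ab}I_n,\qquad 1\le a,b\le r.$$

\begin{prop}\label{prop:frame}
The set $\Omega^L$ is a uniformly open nc set, and $\gamma_1,\ldots,\gamma_r$ are uniformly analytic nc functions on it.
\end{prop}

\begin{proof}
Since $\CN_{W\oplus W'}=\CN_W\oplus\CN_{W'}$, the set $\Omega^L$ is closed under direct sums. Let $W,W'\in\Omega^L$ and $SW=W'S$. The rows of both $S\gamma_a(W)$ and $\gamma_a(W')S$ lie in $\CN_W$, and $\ell_b$ sends both matrices to $\delta_{ab}S$. They are therefore equal, so $\gamma_a$ is a nc function.

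Next, put $\Lambda_Wf=(\partial_Wf,Lf)$, with the norm $\|\cdot\|_2$ on both sides, and fix $Y\in\Omega^L$. The operator $\Lambda_Y$ is injective. Its range is closed, since it is bounded below on $\CN_Y^\perp$ and $\dim\CN_Y<\infty$. Let $B$ be a bounded left inverse of $\Lambda_Y$. As $\Lambda_{Y^{\oplus m}}$ is the orthogonal sum of $m$ copies of $\Lambda_Y$, it has the left inverse $B_m=B^{\oplus m}$, of the same norm. For $W$ of the same size as $Y^{\oplus m}$,
$$\|B_m\Lambda_W-I\|\le\|B\|\,\|\Lambda_W-\Lambda_{Y^{\oplus m}}\|\le\|B\|\,\|W-Y^{\oplus m}\|.$$
Choose $\epsilon\le1/(2\|B\|)$ with $B_{nc}(Y,\epsilon)\subset\Omega$. On this ball the Neumann series gives $\|(B_m\Lambda_W)^{-1}\|\le2$, and
\begin{equation}\label{eq:formula}
f=(B_m\Lambda_W)^{-1}B_m(0,Lf),\qquad f\in\CN_W.
\end{equation}
In particular $B_{nc}(Y,\epsilon)\subset\Omega^L$. Finally, apply \eqref{eq:formula} to $f=\mu\gamma_a(W)$, where $\mu$ is a scalar row. Here $Lf=(0,\ldots,\mu,\ldots,0)$ does not depend on $W$. Hence $\gamma_a$ is holomorphic on each level of $B_{nc}(Y,\epsilon)$, and $\|\gamma_a(W)\|\le2\|B\|$ on the whole ball.
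\end{proof}

We can now prove the two parts of the main result. Both apply, in particular, to every bi-full nc domain.

\begin{thm}\label{thm:bundle}
Let $\Omega\subset\C^d_{nc}$ be a uniformly open nc set closed under composition factors, and let $\bT\in\mathrm B_r(\Omega)_{nc}$. Then
$$E_{\bT}=\{(W,F)\in\mathfrak T_\Omega(\CH):F\in\ker D_{\bT-W}\}$$
is a nc hermitian holomorphic vector bundle of rank $r$ over $\Omega$.
\end{thm}

\begin{proof}
The set $E_{\bT}$ is closed under direct sums. By Lemma \ref{lem:L} and Proposition \ref{prop:frame}, the sets $\Omega^L$ form a uniformly open cover of $\Omega$, and the maps
$$\mathfrak T_{\Omega^L}(\C^r)\to E_{\bT}|_{\Omega^L},\qquad (W,A_1,\ldots,A_r)\mapsto\Big(W,\sum_aA_a\gamma_a(W)\Big),$$
are uniformly analytic nc functions. By \eqref{eq:chart}, each is a bijection and a left module isomorphism on the fibres. Its inverse $(W,F)\mapsto(W,LF)$ is the restriction of a completely bounded linear map. The hermitian structure is inherited from $\mathfrak T_\Omega(\CH)$.
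\end{proof}

\begin{thm}\label{thm:equiv}
Let $\Omega$ be as in Theorem \ref{thm:bundle}, and let $\bT,\widetilde{\bT}\in\mathrm B_r(\Omega)_{nc}$ act on $\CH$ and $\widetilde\CH$. The two tuples are unitarily equivalent if and only if $E_{\bT}$ and $E_{\widetilde{\bT}}$ are isomorphic as nc hermitian holomorphic vector bundles.
\end{thm}

\begin{proof}
A unitary $U$ with $UT_j=\widetilde T_jU$ for all $j$ is a complete isometry and preserves inner products of entries. So $(W,F)\mapsto(W,UF)$ is an isomorphism.

Conversely, let $\Phi$ be an isomorphism. Evaluating $\Her(\Phi F,\Phi G)=\Her(F,G)$ at the matrix units gives
$$\langle(\Phi F)_{ij},(\Phi G)_{kl}\rangle=\langle f_{ij},g_{kl}\rangle$$
for all $F,G$ in $E_{\bT}$. Hence $f_{ij}\mapsto(\Phi F)_{ij}$ extends to a well-defined linear isometry on the span of all entries. By Definition \ref{def:CD}(ii) for both tuples, it extends to a unitary $U:\CH\to\widetilde\CH$. For $F\in E_W$, the matrix $UF=\Phi F$ lies in $\ker D_{\widetilde{\bT}-W}$, so
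$$\widetilde T_jUF=(UF)W_j=U(FW_j)=UT_jF.$$
By density, $\widetilde T_jU=UT_j$.
\end{proof}

\begin{rem}
If $\Omega$ is also a nc domain, an isomorphism over one nc ball $B_{nc}(Y,\epsilon)\subset\Omega$ suffices, as in \cite{DV}. The proof above needs only that the entries over this ball have dense span. Let $Y\in\Omega_s$, and let $h$ be orthogonal to these entries. The interior of
$$\{W\in\Omega_{ns}:h\text{ is orthogonal to the entries of }E_W\}$$
contains $Y^{\oplus n}$. It is closed in $\Omega_{ns}$, by the identity theorem applied to the frames, so it equals $\Omega_{ns}$. Since $W\in\Omega_n$ implies $W^{\oplus s}\in\Omega_{ns}$, Definition \ref{def:CD}(ii) gives $h=0$.
\end{rem}

The hypothesis on composition factors cannot simply be dropped.

\begin{ex}
Let $d=1$, let $S$ be the backward shift, and put
$$T=S\oplus(S+3I)^{\oplus3},\qquad Y=\operatorname{diag}(0,3),\qquad\Omega=B_{nc}(Y,\tfrac12).$$
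Each $W\in\Omega_{2m}$ has $m$ eigenvalues near $0$ and $m$ near $3$. At these, $T-\lambda$ is onto, with kernel of dimension $1$ and $3$ respectively. Triangularizing $W$ shows that $\partial_W$ is onto and $\dim\CN_W=4m$. The eigenvectors of $T$ near $0$ and $3$ have dense span, so $T\in\mathrm B_2(\Omega)_{nc}$.

The value of a nc function at $Y$ is diagonal. Thus the first rows of any two nc sections at $Y$ lie in the one-dimensional space $\ker T\oplus0$, and there is no nc frame at $Y$. In particular, \cite[Proposition 5.22]{DV} requires some such hypothesis on $\Omega$.
\end{ex}

\section{Solving a parametrized family of linear equations}\label{sec:eq}

Let $\CV,\CX,\CY,\CZ$ be operator spaces and $\star:\CX\times\CY\to\CZ$ a bilinear map. Extend $\star$ to matrices by the row-by-column rule, and assume it is completely contractive: $\|F\star G\|\le\|F\|\|G\|$. We write $\ran F$ for the range of $G\mapsto F\star G$.

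Fix a uniformly open nc set $\Omega\subset\CV_{nc}$ and $Y\in\Omega_s$, and put
$$\CC(Y)=\{S\in\C^{s\times s}:SY=YS\},\qquad\CC_1=\{[S,Y]:S\in\C^{s\times s}\}.$$
We assume, as in \cite{DV}, that $\CC_1$ has a closed complement $\CC_1'$ in $\CV^{s\times s}$ which is a bi-module over $\CC(Y)$. (Such complements are also used in \cite{KlVV}.) Larger matrices are partitioned into $s\times s$ blocks, and maps defined on $s\times s$ matrices act on them blockwise.

\begin{thm}\label{thm:eq}
Let $\CT:\Omega\to\CX_{nc}$ and $\CF:\Omega\to\CZ_{nc}$ be uniformly analytic nc functions with $\CF(X)\in\ran\CT(X)$ for all $X\in\Omega$. Let $H\in\CY^{s\times s}$ satisfy $\CT(Y)\star H=\CF(Y)$. Assume that
\begin{itemize}
\item[(a)] $\{G\in\CY^{s\times s}:\CT(Y)\star G=0\}$ is the kernel of a completely bounded projection $Q$ which is a $\CC(Y)$ bi-module map;
\item[(b)] if $X_k\to Y^{\oplus m}$ in $\Omega_{ms}$, $K_k\in\ran\CT(X_k)$ and $K_k\to K$, then $K\in\ran\CT(Y^{\oplus m})$;
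\item[(c)] $H$ commutes with $\CC(Y)$;
\item[(d)] there is $C>0$ such that $\|QG\|\le C\|\CT(Y)^{\oplus m}\star G\|$ for all $m$ and all $G\in\CY^{ms\times ms}$.
\end{itemize}
Then there is a uniformly analytic nc function $\CG$ on a nc ball about $Y$, with values in $\CY_{nc}$, such that $\CG(Y)=H$ and $\CT(X)\star\CG(X)=\CF(X)$.
\end{thm}

\begin{rem}
Only (a) and (b) are listed in \cite[Theorem 3.4]{DV}. The proof there uses (c) to start its induction, and uses (d) when it takes a lower bound for $\CT(Y)^{\oplus m}$ to be independent of $m$. Neither can be omitted, even when $\Omega$ is an open unit nc ball.

Condition (c) follows from the conclusion. It fails, while the other hypotheses hold, if all four spaces are $\C$, $\CT=\CF=0$, $Y=0\in\C^{2\times2}$ and $H$ is not scalar.

For (d), let $\CV=\CZ$ be $\ell^2$ with the row norms, and let $\CY$ be $\ell^2$ with the maximum of the row and column norms. Let $\CX=\C$ act by scalar multiplication, and take $s=1$, $Y=0$, $H=0$, $\CT(X)=I$ and $\CF(X)=X$. Then (a)--(c) hold, and the only solution is $\CG(X)=X$. This is unbounded on every nc ball about $0$, because a column of $n$ orthonormal vectors has row norm $1$ and column norm $\sqrt n$.
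\end{rem}

The proof rests on two lemmas. The first produces a normalized solution, with no regard to intertwinings. Let $\CR\subset\CY^{s\times s}$ be the range of $Q$.

\begin{lem}\label{lem:solve}
There is $\epsilon>0$ such that, for $X\in B_{nc}(Y,\epsilon)$ of size $ms$, the map $G\mapsto\CT(X)\star G$ is injective on $\CR^{m\times m}$, and
$$\CT(X)\star(H^{\oplus m}+g(X))=\CF(X)$$
for some $g(X)\in\CR^{m\times m}$ bounded independently of $X$ and $m$.
\end{lem}

\begin{proof}
Put $K(X)=\CF(X)-\CT(X)\star H^{\oplus m}\in\ran\CT(X)$. Choose $\rho$ and $M$ so that $\CT$ and $K$ are bounded by $M$ on $B_{nc}(Y,2\rho)\subset\Omega$. Let $X_t=Y^{\oplus m}+tZ$ with $\|Z\|=\rho$. By the Cauchy estimates,
$$\CT(X_t)=\sum_kt^kA_k,\qquad K(X_t)=\sum_kt^kK_k,\qquad\|A_k\|,\|K_k\|\le M.$$
We choose $g_0,g_1,\ldots\in\CR^{m\times m}$ successively so that
$$A_0\star g_k=K_k-\sum_{j<k}A_{k-j}\star g_j.$$
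This is possible because the right side is the limit, as $t\to0$, of
$$t^{-k}\Big(K(X_t)-\CT(X_t)\star\sum_{j<k}t^jg_j\Big)\in\ran\CT(X_t).$$
By (b) it equals $A_0\star G$ for some $G$, and we take $g_k=QG$.

By (d), $\|g_k\|\le CM(1+\sum_{j<k}\|g_j\|)$, whence $\|g_k\|\le\lambda^{k+1}$ with $\lambda=1+CM$. For $|t|<1/(2\lambda)$, the series $\sum t^kg_k$ therefore converges to a solution $g(X_t)$ of norm at most $2\lambda$. For these $t$ we also have $\|\CT(X_t)-A_0\|\le2M|t|<1/C$, which together with (d) gives the injectivity. Take $\epsilon=\rho/(2\lambda)$.
\end{proof}

The second lemma concerns the slice
$$\Sigma_\eta=\coprod_m\{Y^{\oplus m}+Z:Z\in(\CC_1')^{m\times m},\ \|Z\|<\eta\}.$$

\begin{lem}\label{lem:slice}
For all sufficiently small $\eta>0$ there is $\delta>0$ such that
\begin{itemize}
\item[(i)] if $X,X'\in\Sigma_\eta$ and $SX=X'S$, then all blocks of $S$ lie in $\CC(Y)$;
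\item[(ii)] for every $X\in B_{nc}(Y,\delta)$ there is a scalar matrix $P$ with $\|P-I\|\le\frac12$ and $PXP^{-1}\in\Sigma_\eta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\CM$ be a linear complement of $\CC(Y)$ in $\C^{s\times s}$. Each $\xi\in\CV^{s\times s}$ decomposes uniquely as
$$\xi=[\psi(\xi),Y]+\varrho(\xi),\qquad\psi(\xi)\in\CM,\quad\varrho(\xi)\in\CC_1'.$$
The maps $\psi$ and $\mathrm{Id}-\varrho$ are bounded and of finite rank. So there is $\kappa\ge1$ bounding the completely bounded norms of $\psi$ and $\varrho$. Let $\eta\le1/(4\kappa)$ and $\delta=\eta/(2\kappa)$.

(i) Write $X=Y^{\oplus m}+Z$, $X'=Y^{\oplus m'}+Z'$ and $S=S_0+S_1$, where $S_0$ has blocks in $\CC(Y)$ and $S_1$ has blocks in $\CM$. Then
$$(S_1Y^{\oplus m}-Y^{\oplus m'}S_1)+(S_0Z-Z'S_0)+(S_1Z-Z'S_1)=0.$$
The map $\psi$ sends the first term to $S_1$ and annihilates the second, whose blocks lie in $\CC_1'$. Hence $\|S_1\|\le2\kappa\eta\|S_1\|$, and $S_1=0$.

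(ii) Let $X=Y^{\oplus m}+Z$ with $\|Z\|<\delta$, so that $\kappa^2\|Z\|<1/8$. On the ball $\|\xi\|\le2\|Z\|$ in $\CV^{ms\times ms}$, consider
$$\Theta(\xi)=Z-\psi(\xi)Z+\varrho(\xi)\psi(\xi).$$
We have $\|\Theta(\xi)\|\le\|Z\|+6\kappa^2\|Z\|^2\le2\|Z\|$, and $\Theta$ has Lipschitz constant at most $5\kappa^2\|Z\|<1$. So it has a fixed point $\xi$. Put $P=I-\psi(\xi)$ and $X'=Y^{\oplus m}+\varrho(\xi)$. Both $\psi(\xi)$ and $\varrho(\xi)$ have norm less than $\eta$, and $PX-X'P=\Theta(\xi)-\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Take $\epsilon$ from Lemma \ref{lem:solve}, and $\eta\le\epsilon$ and $\delta$ from Lemma \ref{lem:slice}. On $\Sigma_\eta$ define $\CG_0(X)=H^{\oplus m}+g(X)$. Since $g(Y)=0$ by injectivity, $\CG_0(Y)=H$.

Suppose that $X,X'\in\Sigma_\eta$ and $SX=X'S$. By Lemma \ref{lem:slice}(i), (a) and (c), the matrix
$$\Delta=S\CG_0(X)-\CG_0(X')S=Sg(X)-g(X')S$$
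has its blocks in $\CR$. Moreover $\CT(X')\star\Delta=S\CF(X)-\CF(X')S=0$. The injectivity in Lemma \ref{lem:solve}, applied to each block column of $\Delta$ padded with zeros, gives $\Delta=0$. Thus $\CG_0$ respects intertwinings.

For $X\in B_{nc}(Y,\delta)$, take $P$ as in Lemma \ref{lem:slice}(ii) and set
$$\CG(X)=P^{-1}\CG_0(PXP^{-1})P.$$
If $SX_1=X_2S$, then $P_2SP_1^{-1}$ intertwines the corresponding points of $\Sigma_\eta$, and so $S\CG(X_1)=\CG(X_2)S$. Hence $\CG$ is independent of the choice of $P$ and is a nc function, with $\CG(Y)=H$. It solves the equation because $\CT$ and $\CF$ respect similarities. It is bounded because $\|P\|\|P^{-1}\|\le3$, and therefore uniformly analytic by Theorem \ref{thm:KVV}.
\end{proof}

\end{document}
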